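\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\fp}{\operatorname{fp}\!\int_0^1}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Reg}{Reg}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[Two families of cellular integrals]{Two families of cellular integrals with arbitrary exponents}
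\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tosi computed the integral of $1/f_l$ over the unit cube, where $f_l=(1-x_1x_2)\cdots(1-x_{l-1}x_l)$. We evaluate the full $(l+3)$-parameter family of cellular integrals to which it belongs, in every dimension and for all integer exponents for which it converges. We then show that the convergent integrals of $P/f_l^N$, with $P$ any rational polynomial, are exactly the polynomials of weight at most $l$ in Riemann zeta values. We also evaluate the family dual to that of Ball and Rivoal, which confirms an experimental observation of Brown.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

An irrationality proof for zeta values needs an infinite sequence of small linear forms in which only a few periods occur. Brown \cite{Bro16} proposed to look for such forms among the \emph{cellular integrals} on the moduli spaces $\M_{0,n}$ of curves of genus zero. In dimension $l=n-3$ these are linear combinations of multiple zeta values of weight at most $l$, and they come in families with $n$ integer parameters. A single integral can be computed by the algorithms of \cite{Bro09,Pan15}. It is much harder to say which periods occur throughout a family.

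For $l\ge2$, put
\[
f_l=\prod_{j=1}^{l-1}(1-x_jx_{j+1}),\qquad
\omega_l=\frac{dx_1\dots dx_l}{f_l},\qquad
\theta(y)=\frac{\arcsin(\pi y)}{\pi}.
\]
In answer to a question of Brown, Tosi \cite[Theorem 1]{Tos26} proved that $\xi_l=\int_{[0,1]^l}\omega_l$ is the coefficient of $y^{l+1}$ in $\theta$ for even $l$, and in $\theta^2$ for odd $l$. Huang and Telpukhovskiy \cite[Theorem 6.1]{HT25} computed the same numbers, as volumes of moduli spaces of ideal polygons, with the Mehler--Fock transform. These results treat one integral in each dimension, the one whose parameters all vanish.

In this article we allow all values of the parameters. Let $\alpha=(\alpha_0,\dots,\alpha_{l+2})$, with indices modulo $n$, and write $c=\alpha_{l+2}$. Set
\[
\Omega(\alpha)=\frac{\prod_{j=1}^{l}x_j^{c+\alpha_j-1}(1-x_j)^{\alpha_{j-1}+\alpha_{j+1}-1}}{\prod_{j=1}^{l-1}(1-x_jx_{j+1})^{\alpha_j+\alpha_{j+1}}}\,dx_1\dots dx_l,
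\qquad I(\alpha)=\int_{[0,1]^l}\Omega(\alpha).
\]
We are interested in the lattice $L=\Z^n\cup(\frac12+\Z)^n$. For even $l$, the $I(\alpha)$ with $\alpha\in L$ are precisely Brown's generalised cellular integrals for the configuration $j\mapsto j+2$. For odd $l$ they are the natural analogues. Convergence, by which we always mean absolute convergence, holds if and only if $\alpha_i+\alpha_j>0$ for all distinct non-consecutive $i,j$. We write $(x)_k=\Gamma(x+k)/\Gamma(x)$ for $k\in\Z$, and $[y^m]$ for the coefficient of $y^m$.

\begin{theorem}\label{theo:main}
Let $l\ge2$, let $\alpha\in L$ be such that $I(\alpha)$ converges, and put $a=\min_j\alpha_j$.
\begin{enumerate}
\item Suppose that $\alpha_j+\alpha_{j+1}>0$ for all $j$. Then
\[
R(x)=(-1)^{2a+1}(2x-2a)\prod_{j=0}^{n-1}\frac{(x)_{\alpha_j-a}\,(1-x)_{\alpha_j+a-1}}{(\alpha_j+\alpha_{j+1}-1)!}
\]
is a polynomial. If $Q\in\Q[x]$ satisfies $Q(x)+(-1)^lQ(x-1)=R(x)$, then
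\[
I(\alpha)=[y^{l+1}]\;Q\!\left(\frac{\arcsin(\pi y)}{\pi}\right).
\]
This is a rational polynomial in $\pi^2$ of degree exactly $\lfloor l/2\rfloor$.
\item In all other cases, $I(\alpha)$ is rational.
\end{enumerate}
\end{theorem}

\noindent
Such a $Q$ always exists, and the rational number in (2) is obtained from the finite sum \eqref{eq:finite} below. For $\alpha=(\frac12,\dots,\frac12)$ we have $R=2x-1$, so $Q=x$ for even $l$ and $Q=x^2$ for odd $l$. This special case is Tosi's theorem.

The next result allows arbitrary numerators and poles of any order. Let $\cE_l$ be the $\Q$-span of the $\pi^{2k}$ with $0\le 2k\le l$. Let $\cZ_l$ be the $\Q$-span of the products $\zeta(k_1)\cdots\zeta(k_r)$ with $r\ge0$, $k_i\ge2$ and $k_1+\dots+k_r\le l$. We denote the marked points by $z_0,\dots,z_{n-1}$.

\begin{theorem}\label{theo:numerators}
Let $l\ge2$.
\begin{enumerate}
\item The set of values of the convergent integrals
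\[
\int_{[0,1]^l}\frac{P(x_1,\dots,x_l)}{f_l^N}\,dx_1\dots dx_l,\qquad P\in\Q[x_1,\dots,x_l],\quad N\ge0,
\]
is exactly $\cZ_l$.
\item Let $F$ run through the $\mathrm{PGL}_2$-invariant rational functions on $(\mathbb{P}^1_\Q)^n$ whose poles lie on the divisors $z_j=z_{j+1}$ and $z_j=z_{j+2}$. The set of values of the convergent integrals $\int_{[0,1]^l}F\omega_l$ is exactly $\cE_l$.
\end{enumerate}
\end{theorem}

\noindent
The odd zeta values in (1) come from a second family. For $l\ge3$, let
\[
J(\alpha)=\int_{[0,1]^l}x_1^{-\alpha_0-\alpha_1}x_l^{-\alpha_l-\alpha_{l+1}}\,\Omega(\alpha),
\qquad
\eta_l=\int_{[0,1]^l}x_2\cdots x_{l-1}\,\omega_l,
\]
and let $\eta_2=\xi_2$. The $J(\alpha)$ with $\alpha\in L$ are the generalised cellular integrals of the configuration $(l+2,1,3,5,\dots,0,\dots,6,4,2)$. For odd $l$, this is the dual of the configuration $\pi_{\mathrm{odd}}$ from which Brown recovers the linear forms of Ball and Rivoal \cite[Section 7]{Bro16}.

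\begin{theorem}\label{theo:dual}
For all $l\ge3$ and all $\alpha\in L$ such that $J(\alpha)$ converges, we have
\[
J(\alpha)\in\Q\,\eta_l+\cE_{l-2}.
\]
Moreover,
\begin{equation}\label{eq:eta}
\sum_{l\ge2}\eta_l\,y^{l-1}=\frac1y-\frac1{\theta(y)}+2\sum_{k\ge1}\zeta(2k+1)\,\theta(y)^{2k}.
\end{equation}
\end{theorem}

\noindent
The proof also computes the coefficients. For odd $l$, Brown found the shape of these linear forms experimentally \cite[Section 7]{Bro16}. The case $l=3$ consists of the integrals for $\zeta(3)$ of Beukers \cite{Beu79} and Rhin and Viola \cite{RV01}. The case $l=5$, where $\eta_5=2\zeta(5)+4\zeta(2)\zeta(3)$, is the decomposition on which Brown and Zudilin \cite{BZ22} base their approximations to $\zeta(5)$. We do not study denominators here, and we claim no new irrationality result.

The first section determines which periods can occur. It proves Theorem~\ref{theo:numerators}(1) and \eqref{eq:eta} by integrating one variable at a time, using a sequence of hyperlogarithms introduced by Tosi.

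The second section contains the evaluations. We reduce $I(\alpha)$ and $J(\alpha)$ to Barnes integrals in one variable and compute these by residues. For $I(\alpha)$ this reduction is close to known results, and we use it only as a tool. Up to gamma factors, $I(\alpha)$ is a weighted exponential volume of a polygon, for which Goncharov and Sun \cite{GS26} give Barnes presentations. The one-dimensional integral we reach also occurs in Barraquand's work on Whittaker processes \cite{Bar24}. Finally, we deduce Theorem~\ref{theo:numerators}(2) from a deformation argument and the transcendence of $\pi$.

\section{Study of the periods}

\subsection{Monomial forms on moduli spaces}

We follow \cite[Sections 2 and 7]{Bro09}; see also \cite[Section 1]{Tos26}. Cubical coordinates on $\M_{0,n}$ are defined by
\[
z_0=0,\qquad z_j=x_j\cdots x_l\quad(1\le j\le l),\qquad z_{l+1}=1,\qquad z_{l+2}=\infty.
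\]
Every $\mathrm{PGL}_2$-invariant $n$-form on $(\mathbb{P}^1)^n$ induces an $l$-form on $\M_{0,n}$, and $\prod_j dz_j/(z_j-z_{j+2})$ induces $\pm\omega_l$. To a pair $\{i,j\}$ of distinct non-consecutive indices one attaches the dihedral coordinate
\[
u_{ij}=\frac{(z_i-z_{j+1})(z_{i+1}-z_j)}{(z_i-z_j)(z_{i+1}-z_{j+1})}.
\]
It takes values in $(0,1)$ on the open cube, and $u_{l+2,j}=x_j$. The closure of the open cube in $\overline{\M}_{0,n}(\R)$ is a compact manifold with corners on which $\omega_l$ has no zeros and no poles. Its facets correspond to the $u_{ij}$, each of which vanishes to order one along its facet and nowhere else. Hence
\begin{equation}\label{eq:conv}
\int_{[0,1]^l}\prod u_{ij}^{e_{ij}-1}\,\omega_l\ \text{ converges}\iff\Re e_{ij}>0\text{ for all }\{i,j\},
\end{equation}
and the integral is holomorphic in this range. Put
\[
w_i=\prod_{j=i+2}^{i+n-2}u_{ij}=\frac{(z_i-z_{i-1})(z_{i+2}-z_{i+1})}{(z_{i+1}-z_{i-1})(z_{i+2}-z_i)}.
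\]
Then $w_0=1-x_1$, $w_{l+1}=1-x_l$, $w_{l+2}=x_1\cdots x_l$ and, with $x_0=x_{l+1}=0$,
\[
w_j=\frac{x_j(1-x_{j-1})(1-x_{j+1})}{(1-x_{j-1}x_j)(1-x_jx_{j+1})}\qquad(1\le j\le l).
\]
It follows that
\begin{equation}\label{eq:dihedral}
\Omega(\alpha)=\prod_jw_j^{\alpha_j-1/2}\,\omega_l=\prod_{\{i,j\}}u_{ij}^{\alpha_i+\alpha_j-1}\,\omega_l.
\end{equation}
For $\alpha\in\C^n$, therefore, $I(\alpha)$ converges if and only if $\Re(\alpha_i+\alpha_j)>0$ for all these pairs. For $J(\alpha)$, the sums $c+\alpha_1$ and $c+\alpha_l$ are replaced by $c-\alpha_0$ and $c-\alpha_{l+1}$. Both domains of convergence are open and convex.

Given a graph on $\Z/n\Z$, consider the invariant forms $\prod(z_i-z_j)^{k_{ij}}dz_0\dots dz_{n-1}$, where the integer $k_{ij}$ is zero unless $i,j$ are consecutive or joined by an edge. We call the induced forms on $\M_{0,n}$ the \emph{monomial forms} of the graph. If the graph is the $n$-cycle of a configuration, they are the integrands of its generalised cellular integrals.

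Let $\mathcal G_I$ be the graph with edges $\{j,j+2\}$. For $l\ge3$, let $\mathcal G_J$ be obtained from it by replacing $\{0,2\}$ and $\{l,l+2\}$ with $\{2,l+2\}$ and $\{0,l\}$. This is the $n$-cycle written before Theorem~\ref{theo:dual}.

\begin{lemma}\label{lem:monomial}
Up to sign, the monomial forms of $\mathcal G_I$ and $\mathcal G_J$ are the integrands of $I(\alpha)$ and $J(\alpha)$ respectively, with $\alpha\in L$.
\end{lemma}

\begin{proof}
A monomial form of $\mathcal G_I$ is $\pm\omega_l\prod_j(z_{j+1}-z_j)^{a_j}(z_{j+2}-z_j)^{-b_j}$, and invariance means that $a_{j-1}+a_j=b_{j-2}+b_j$ for all $j$. Put $m_j=\frac12(b_{j-1}+b_j-a_j)$. Then $b_j=m_j+m_{j+1}$ and $a_j=m_{j-1}+m_{j+1}$. Thus $m\in L$, and the form is $\pm\prod_jw_j^{m_j}\omega_l=\pm\Omega(\alpha)$ with $\alpha_j=m_j+\frac12$. Conversely, every $m\in L$ gives integers $a_j,b_j$ that satisfy the invariance condition.

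The exponent of $z_{j+2}-z_j$ in $\Omega(\alpha)$ is $-\alpha_j-\alpha_{j+1}$. Since
\[
x_1=\frac{(z_0-z_1)(z_2-z_{l+2})}{(z_0-z_2)(z_1-z_{l+2})},\qquad
x_l=\frac{(z_0-z_l)(z_{l+1}-z_{l+2})}{(z_0-z_{l+1})(z_l-z_{l+2})},
\]
the extra factor in $J(\alpha)$ moves the exponents of the two deleted edges to the two new ones. This operation is invertible, which gives the claim for $\mathcal G_J$.
\end{proof}

\subsection{A sequence of hyperlogarithms}

Define functions on $[0,1)$ by $H_0=1$ and
\[
H_{2k+1}(x)=\int_0^x\frac{H_{2k}(u)}{1-u}\,du,\qquad
H_{2k+2}(x)=\int_0^x\frac{H_{2k+1}(u)}{u(1-u)}\,du.
\]
These are the sums over admissible words of \cite[Section 2.4]{Tos26}. Define $\psi_{2k}\in\Q\pi^{2k}$ by $\sum_k\psi_{2k}t^{2k}=\pi t/\sin\pi t$. For $b>0$, put $\Phi_k(b)=b\int_0^1(1-x)^{b-1}H_{2k}(x)\,dx$.

\begin{lemma}\label{lem:moments}
We have
\begin{equation}\label{eq:Phi}
\sum_{k\ge0}\Phi_k(b)\,t^{2k}=\prod_{j\ge0}\Big(1-\frac{t^2}{(b+j)^2}\Big)^{-1}.
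\end{equation}
Moreover, for $k\ge1$,
\[
\int_0^1H_{2k-1}(x)\frac{dx}x=\psi_{2k},\qquad\int_0^1H_{2k}(x)\frac{dx}x=2\zeta(2k+1).
\]
\end{lemma}

\begin{proof}
Clearly $\Phi_0=1$. For $k\ge1$ we integrate by parts, expand $1/x=\sum_{j\ge0}(1-x)^j$ and integrate by parts again:
\[
\Phi_k(b)=\int_0^1(1-x)^{b-1}H_{2k-1}(x)\frac{dx}x=\sum_{j\ge0}\frac{\Phi_{k-1}(b+j)}{(b+j)^2}.
\]
Iterating gives \eqref{eq:Phi}, and $b=1$ gives the first integral. The same expansion shows that the second integral is
\[
\sum_{b\ge1}\frac{\Phi_k(b)}{b}=\sum_{n_1\ge\dots\ge n_k\ge b\ge1}\frac1{n_1^2\cdots n_k^2\,b}.
\]
This sum is known to equal $2\zeta(2k+1)$ \cite{Zlo05,OW06}.
\end{proof}

\noindent
Consider the operator
\[
(Tg)(v)=\int_0^1\frac{v\,g(x)}{1-xv}\,dx.
\]
The next lemma is the recursion behind Tosi's computation. We include a short proof.

\begin{lemma}\label{lem:T}
For all $m\ge0$, we have $TH_m=\sum_{0\le2k\le m}\psi_{2k}H_{m+1-2k}$.
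\end{lemma}

\begin{proof}
The case $m=0$ is clear. For $m\ge1$, integration by parts gives
\[
(TH_m)'(v)=\int_0^1\frac{H_m(x)}{(1-xv)^2}\,dx=\frac1{1-v}\int_0^1\frac{(1-x)H_m'(x)}{1-xv}\,dx.
\]
For odd $m$ this equals $TH_{m-1}(v)/(v(1-v))$. For even $m$ it equals $(\psi_m+TH_{m-1}(v))/(1-v)$, by Lemma~\ref{lem:moments} and $\frac1{x(1-xv)}=\frac1x+\frac v{1-xv}$. As $TH_m(0)=0$, the claim follows by induction.
\end{proof}

\begin{proof}[Proof of \eqref{eq:eta}]
Let $H=\sum_m\theta(y)^mH_m$, a formal power series in $y$. By Lemma~\ref{lem:T},
\[
TH=\frac{\pi\theta}{\sin\pi\theta}\cdot\frac{H-1}{\theta}=\frac{H-1}y.
\]
Hence $H=\sum_{j\ge0}y^j\,T^j1$. Since $\eta_l=\int_0^1(T^{l-1}1)(x)\,dx/x$, we obtain
\[
\sum_{l\ge2}\eta_l\,y^{l-1}=\sum_{m\ge1}\theta^m\int_0^1H_m(x)\frac{dx}x.
\]
By Lemma~\ref{lem:moments}, the odd $m$ contribute $1/y-1/\theta$ and the even $m$ contribute the last sum in \eqref{eq:eta}.
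\end{proof}

\subsection{Arbitrary numerators}

The integral of $P/f_l^N$ may converge although those of the monomials of $P$ diverge. We therefore work with finite parts.

Consider the smooth functions on $(0,1)$ which, near each endpoint, are polynomials in $\log u$ with coefficients meromorphic at $u=0$, where $u=x$ or $u=1-x$. This class is stable under taking primitives. Let $\Reg_0$ and $\Reg_1$ denote the coefficients of $u^0\log^0u$ at the two endpoints. If $G'=g$, we put
\[
\fp g\,dx=\Reg_1G-\Reg_0G.
\]
This is linear in $g$, and it is the usual integral when $g$ is integrable. Let $\cO=\Q[x,x^{-1},(1-x)^{-1}]$.

\begin{lemma}\label{lem:constants}
The coefficients of the expansion of $H_m$ at $0$ are rational, and those at $1$ lie in $\cZ_m$. Moreover, $\fp rH_m\,dx\in\cZ_{m+1}$ for all $r\in\cO$.
\end{lemma}

\begin{proof}
The claim at $0$ is clear. At $1$, every coefficient of $H_m$ other than $\Reg_1H_m$ is a rational combination of coefficients of $H_{m-1}$. By induction it suffices to treat $\Reg_1H_m$. Write $H_m=\sum_jc_j\log^j(1-x)+O((1-x)^{1/2})$. As $b\to0$,
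\[
b\int_0^1(1-x)^{b-1}H_m(x)\,dx=\sum_j(-1)^jj!\,c_j\,b^{-j}+O(b).
\]
The left-hand side is $\Phi_k(b)$ if $m=2k$, and $\Phi_k(b)/b$ if $m=2k+1$. The logarithm of \eqref{eq:Phi} is
\[
\sum_{h\ge1}\frac{t^{2h}}h\Big(b^{-2h}+\sum_{i\ge0}\binom{-2h}{i}\zeta(2h+i)\,b^i\Big).
\]
Hence the coefficient of $b^i$ in $\Phi_k(b)$ lies in $\cZ_{2k+i}$, and $c_0\in\cZ_m$.

Now write $r=\tilde r'+q_0/x+q_1/(1-x)$ with $\tilde r\in\cO$ and $q_0,q_1\in\Q$. Integration by parts, the first claim and induction on $m$ give $\fp\tilde r'H_m\,dx\in\cZ_m$. The finite part for $r=1/x$ is zero if $m=0$, and lies in $\cZ_{m+1}$ by Lemma~\ref{lem:moments} otherwise. Finally, $H_m/(1-x)$ equals $H_{m+1}'$ or $H_{m+1}'-H_m/x$, and $\fp H_{m+1}'\,dx=\Reg_1H_{m+1}\in\cZ_{m+1}$.
\end{proof}

\noindent
Let $\cH_w=\sum_{m=0}^w\cZ_{w-m}\,\cO\,H_m$. This is an $\cO$-module stable under differentiation, and $\cZ_k\cH_w\subseteq\cH_{w+k}$.

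\begin{lemma}\label{lem:step}
If $g\in\cH_w$ and $N\ge0$, then $v\mapsto\fp g(x)(1-xv)^{-N}dx$ belongs to $\cH_{w+1}$.
\end{lemma}

\begin{proof}
We may assume that $g=rH_w$ with $r\in\cO$. Partial fractions in $x$ give a finite decomposition
\[
\frac{r(x)}{(1-xv)^N}=\sum_ir_i(x)s_i(v)+\sum_{j=1}^N\frac{q_j(v)}{(1-xv)^j}
\]
with $r_i,s_i,q_j\in\cO$, because the differences between the poles $0,1,v^{-1}$ are units of $\Q[v,v^{-1},(1-v)^{-1}]$. By Lemma~\ref{lem:constants}, the first sum contributes an element of $\cZ_{w+1}\cO$. In the second sum, the term $j=1$ is covered by Lemma~\ref{lem:T}. The other terms follow by differentiating under the integral sign, since $(1-xv)^{-j-1}=(1+\frac vj\partial_v)(1-xv)^{-j}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:numerators}(1)]
Apply finite parts to $P/f_l^N$ successively in $x_1,\dots,x_l$. By Lemma~\ref{lem:step}, after $j<l$ steps we have a finite sum of terms
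\[
g(x_{j+1})\,\tilde P(x_{j+2},\dots,x_l)\prod_{i=j+1}^{l-1}(1-x_ix_{i+1})^{-N}
\]
with $g\in\cH_j$ and $\tilde P$ a rational polynomial. By Lemma~\ref{lem:constants}, the last step gives an element of $\cZ_l$. If $P/f_l^N$ is integrable, Fubini's theorem shows that at each step the whole sum is integrable in the current variable, for almost all values of the later ones. So the iterated finite part equals the integral.

Conversely, let $\cP_l$ be the space of the integrals $\int P\omega_l$ with $P$ a rational polynomial, and let $f_1=1$, so that $\cP_1=\Q$. Putting the factor $1-x_kx_{k+1}$ in the numerator shows that $\cP_k\cP_{l-k}\subseteq\cP_l$. By induction, $\cP_l$ contains $\cZ_{l-1}$ and every product of two or more zeta values of total weight $l$. By \eqref{eq:eta}, the positive number $\eta_l\in\cP_l$ is a rational multiple of $\zeta(l)$ if $l$ is even. If $l$ is odd, it equals $2\zeta(l)$ plus a combination of such products. Hence $\zeta(l)\in\cP_l$, and $\cZ_l\subseteq\cP_l$.
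\end{proof}

\section{Main results}

\subsection{Preliminary definitions}

We write $\Gamma(a\pm s)=\Gamma(a+s)\Gamma(a-s)$. In particular,
\[
\frac1{\Gamma(\pm2s)}=-\frac{2s\sin2\pi s}{\pi}.
\]
Vertical paths are oriented upwards. We need four classical integrals. If $a,b,c,d$ have positive real parts, then by \cite[(9.1.2) and (9.3.2)]{KLS10}
\begin{align}
\frac1{4\pi\ii}\int_{\ii\R}\frac{\Gamma(a\pm s)\Gamma(b\pm s)\Gamma(c\pm s)}{\Gamma(\pm2s)}\,ds&=\Gamma(a+b)\Gamma(a+c)\Gamma(b+c),\label{eq:hahn}\\
\frac1{4\pi\ii}\int_{\ii\R}\frac{\Gamma(a\pm s)\Gamma(b\pm s)\Gamma(c\pm s)\Gamma(d\pm s)}{\Gamma(\pm2s)}\,ds&=\frac{\Gamma(a+b)\Gamma(a+c)\cdots\Gamma(c+d)}{\Gamma(a+b+c+d)},\label{eq:wilson}
\end{align}
where the last numerator runs over all six pairs. If $s\in\ii\R$, $0<\Re r<\min(a,b)$ and $c>a+b$, Barnes' two lemmas \cite[Section 2.4]{AAR99} give
\begin{gather}
\frac1{2\pi\ii}\int\Gamma(r\pm s)\Gamma(a-r)\Gamma(b-r)\,dr=\frac{\Gamma(a\pm s)\Gamma(b\pm s)}{\Gamma(a+b)},\label{eq:B1}\\
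\begin{split}
\frac1{2\pi\ii}\int\Gamma(r\pm s)\Gamma(a-r)\Gamma(b-r)&\frac{\Gamma(c-a-b+r)}{\Gamma(c+r)}\,dr\\
&=\frac{\Gamma(a\pm s)\Gamma(b\pm s)\Gamma(c-a)\Gamma(c-b)}{\Gamma(a+b)\Gamma(c\pm s)}.
\end{split}\label{eq:B2}
\end{gather}

For $m\ge0$ and $R\in\Q(x)$ with poles only at integers, put
\[
\kappa_m(x)=\cos\pi x\Big(\frac\pi{\sin\pi x}\Big)^{m+2},\qquad
\Lambda_m(R)=\frac1{2\pi\ii}\int_{\Re x=1/2}R(x)\kappa_m(x)\,dx.
\]
Kernels of this kind are standard in the construction of linear forms in zeta values; see for instance \cite{Zud04}. The following lemma explains why the arcsine appears.

\begin{lemma}\label{lem:residue}
If $Q\in\Q(x)$ has poles only at integers, then
\[
\Lambda_m\big(Q(x)+(-1)^mQ(x-1)\big)=[y^{m+1}]\,Q(\theta(y)).
\]
This number lies in $\cE_m$ if $Q$ is regular at $0$. Moreover, $\Lambda_m(\Q[x])=\cE_m$.
\end{lemma}

\begin{proof}
The kernel decays exponentially in vertical strips, and $\kappa_m(x-1)=-(-1)^m\kappa_m(x)$. The left-hand side is thus the difference of the integrals of $Q\kappa_m/2\pi\ii$ along $\Re x=\frac12$ and $\Re x=-\frac12$. This is the residue of $Q\kappa_m$ at $0$. In the local coordinate $y=\pi^{-1}\sin\pi x$ we have $x=\theta(y)$ and $\kappa_m(x)\,dx=y^{-m-2}dy$, which proves the formula.

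If $1\le k\le m+1$ and $k\equiv m+1\pmod2$, then $[y^{m+1}]\theta^k$ is a positive rational multiple of $\pi^{m+1-k}$. For all other $k\ge0$ it is zero. The remaining claims follow, because $Q\mapsto Q(x)+(-1)^mQ(x-1)$ maps $\Q[x]$ onto itself.
\end{proof}

\subsection{Examples in low dimensions}

Before proving Theorem~\ref{theo:main}, we spell it out for the basic cellular integrals. Let
\[
g_l=\frac1{f_l}\prod_{j=1}^lx_j(1-x_j)=\prod_jw_j^{1/2},
\]
and take every $\alpha_j$ equal to $(N+1)/2$. The theorem says that $\int_{[0,1]^l} g_l^N\omega_l=[y^{l+1}]Q(\theta(y))$, where
\[
Q(x)+(-1)^lQ(x-1)=(-1)^{Nl}(2x-N-1)\binom{x-1}{N}^{l+3}.
\]
For $N=1$ and even $l$, the solution is the Euler polynomial $E_{l+4}(x)$. For $N=1$ and odd $l$, a solution is $-2B_{l+5}(x)/(l+5)$, where $B_k$ is the Bernoulli polynomial. Since $\theta=y+\frac{\pi^2}6y^3+\frac{3\pi^4}{40}y^5+\cdots$, we find
\[
\int g_2\,\omega_2=5-\frac{\pi^2}2,\qquad
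\int g_3\,\omega_3=\frac7{12}-\frac{\pi^2}{18},\qquad
\int g_4\,\omega_4=14-14\pi^2+\frac{51\pi^4}{40}.
\]
The first number is $5-3\zeta(2)$, the first non-trivial linear form in Ap\'ery's proof for $\zeta(2)$.

\subsection{A recursion on the dimension}

We treat three integrals together:
\[
I_1(\alpha)=I(\alpha),\qquad I_0(\alpha)=\int_{[0,1]^l}x_1^{-\alpha_0-\alpha_1}\Omega(\alpha),\qquad I_{-1}(\alpha)=J(\alpha).
\]
The first two are also defined for $l=1$. For $e\in\{1,0,-1\}$, put
\[
K_e(s)=\frac{\Gamma(c\pm s)^e}{\Gamma(\pm2s)}\prod_{j=0}^{l+1}\Gamma(\alpha_j\pm s),\qquad
A_e=\frac{C_e}{\prod_{j=0}^l\Gamma(\alpha_j+\alpha_{j+1})},
\]
where
\[
C_1=\frac1{\Gamma(c+\alpha_0)\Gamma(c+\alpha_{l+1})},\quad
C_0=\frac{\Gamma(c-\alpha_0)}{\Gamma(c+\alpha_{l+1})},\quad
C_{-1}=\Gamma(c-\alpha_0)\Gamma(c-\alpha_{l+1}).
\]
The function $K_e$ is even. By Stirling's formula it decays exponentially in vertical strips, locally uniformly in $\alpha$.

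\begin{proposition}\label{prop:barnes}
If $I_e(\alpha)$ converges and all $\alpha_j$ have positive real part, then
\begin{equation}\label{eq:barnes}
I_e(\alpha)=\frac{A_e}{4\pi\ii}\int_{\ii\R}K_e(s)\,ds.
\end{equation}
\end{proposition}

\begin{proof}
We argue by induction on $l$. For $l=1$ we have the beta integrals
\[
I_1=B(c+\alpha_1,\alpha_0+\alpha_2),\qquad I_0=B(c-\alpha_0,\alpha_0+\alpha_2),
\]
and the claim is \eqref{eq:wilson} and \eqref{eq:hahn} respectively.

Consider parameters $(\alpha_0,\dots,\alpha_l,a,b,c)$ in dimension $l+1$. Both sides of \eqref{eq:barnes} are holomorphic on a convex domain, so we may assume that the parameters are real and that $c$ is large. Write $x=x_l$ and $v=x_{l+1}$. The Mellin--Barnes form of the binomial theorem, applied to $1-xv=(1-v)+v(1-x)$, reads
\[
\frac{1}{(1-xv)^{\alpha_l+a}}=\frac1{2\pi\ii}\int\frac{\Gamma(\alpha_l+r)\Gamma(a-r)}{\Gamma(\alpha_l+a)}\,\frac{v^{r-a}(1-x)^{r-a}}{(1-v)^{\alpha_l+r}}\,dr,
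\]
where we take $0<\Re r<\min(a,b)$. Insert this into the integral. The result converges absolutely by \eqref{eq:conv}, and the variable $v$ separates from the others. For $e\in\{0,1\}$ we obtain
\begin{multline*}
I_e(\alpha_0,\dots,\alpha_l,a,b,c)\\
=\frac1{2\pi\ii}\int\frac{\Gamma(\alpha_l+r)\Gamma(a-r)}{\Gamma(\alpha_l+a)}\cdot\frac{\Gamma(c+r)\Gamma(b-r)}{\Gamma(c+b)}\,I_e(\alpha_0,\dots,\alpha_l,r,c)\,dr.
\end{multline*}
Now apply the induction hypothesis. Its factor $A_e$ cancels $\Gamma(\alpha_l+r)\Gamma(c+r)$, and its kernel depends on $r$ only through $\Gamma(r\pm s)$. Up to a polynomial factor, $\Gamma(r\pm s)$ is bounded by $\exp(-\pi\max(|\Im r|,|\Im s|))$, while the rest of the integrand grows at most polynomially. We may therefore integrate over $r$ first, and \eqref{eq:B1} gives \eqref{eq:barnes}.

For $e=-1$ there is an extra factor $v^{-a-b}$. The second fraction in the last display becomes $\Gamma(c-a-b+r)\Gamma(b-r)/\Gamma(c-a)$, and the remaining integral is $I_0(\alpha_0,\dots,\alpha_l,r,c)$. We conclude in the same way with \eqref{eq:B2}.
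\end{proof}

From now on $e=\pm1$. Let $S$ be the set of indices that occur in the numerator of $K_e$. Thus $S=\{0,\dots,l+2\}$ for $e=1$, and $S=\{0,\dots,l+1\}$ for $e=-1$.

Formula \eqref{eq:barnes} extends to all points of the domain of convergence at which no sum $\alpha_i+\alpha_j$ with $i,j\in S$, possibly equal, is a non-positive integer. The path must then be indented so that the points $-\alpha_j-k$ lie on its left and the points $\alpha_j+k$ on its right, for $j\in S$ and $k\ge0$. Indeed, both sides are holomorphic on this set. The set is connected, being the complement of a locally finite union of complex hyperplanes in a convex domain.

For $p\in S$, put $G_p(s)=K_e(s)\Gamma(\pm2s)/\Gamma(\alpha_p\pm s)$, an even function. Suppose that $2\alpha_p\notin\Z$ and that $G_p$ is regular at $\alpha_p+k$. The reflection formula then gives
\begin{equation}\label{eq:res}
\rho_k:=\operatorname*{Res}_{s=\alpha_p+k}K_e(s)=\frac{2(\alpha_p+k)\,G_p(\alpha_p+k)}{k!\,\Gamma(1-2\alpha_p-k)}.
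\end{equation}
The residue at $-\alpha_p-k$ is $-\rho_k$.

\subsection{Evaluation at lattice points}

Let $\alpha\in L$ be such that $I_e(\alpha)$ converges. We call $\alpha$ \emph{degenerate} if $\alpha_p+\alpha_q\le0$ for two distinct $p,q\in S$. By convergence, such $p$ and $q$ are consecutive. If $\alpha$ is not degenerate, $A_e$ is a positive rational number.

\begin{proposition}\label{prop:lattice}
Suppose that $\alpha$ is not degenerate, and let $a=\min_{j\in S}\alpha_j$. Put $P_\beta(x)=(x)_{\beta-a}(1-x)_{\beta+a-1}$ and
\[
R_e(x)=(-1)^{2a+1}(2x-2a)\,P_c(x)^e\prod_{j=0}^{l+1}P_{\alpha_j}(x).
\]
Then $I_e(\alpha)=A_e\,\Lambda_{l-1+e}(R_e)$. Moreover, $R_1$ is a polynomial, and the poles of $R_{-1}$ are simple and lie at integers.
\end{proposition}

\begin{proof}
Let $\alpha_p=a$. We first show that
\begin{equation}\label{eq:line}
I_e(\alpha)=\frac{A_e}{4\pi\ii}\int_{\Re s=1/2-a}K_e(s)\,ds.
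\end{equation}
If $a>0$, this follows from \eqref{eq:barnes}, because $K_e$ has no poles in $|\Re s|<a$.

If $a\le0$, then $\alpha_j\ge1-a$ for all other $j\in S$, so $G_p$ is regular in $|\Re s|<1-a$. Replace $\alpha_p$ by $a+\varepsilon$ with $\varepsilon>0$ small. The only poles on the wrong side of the line $\Re s=\frac12-a$ are $a+\varepsilon+k$ for $0\le k\le-2a$. By \eqref{eq:res}, as $\varepsilon\to0$ the sum of their residues tends to
\[
\sum_{k=0}^{-2a}\frac{2(a+k)\,G_p(a+k)}{k!\,(-2a-k)!}.
\]
The summand changes sign under $k\mapsto-2a-k$, so the sum vanishes. This proves \eqref{eq:line}.

Substitute $x=s+a$. For $\beta\in a+\Z$ we have
\[
\Gamma(\beta\pm s)=\frac{\pi}{\sin\pi x}\,P_\beta(x),\qquad
\frac1{\Gamma(\pm2s)}=2(-1)^{2a+1}(2x-2a)\,\frac{\sin\pi x\cos\pi x}{\pi}.
\]
Hence $K_e(s)=2R_e(x)\kappa_{l-1+e}(x)$, and the formula follows.

For $j\in S\setminus\{p\}$ both indices in $P_{\alpha_j}$ are non-negative. The same holds for $j=p$ if $a>0$. If $a\le0$, then $P_a=\pm1/(x)_{1-2a}$, and this denominator divides $(x)_{\alpha_j-a}$ for any other $j\in S$. So $\prod_{j\in S}P_{\alpha_j}$ is a polynomial. Finally, the zeros of $P_c$ are simple and integral, since those of its first factor are non-positive and those of its second factor are positive.
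\end{proof}

\begin{proposition}\label{prop:degenerate}
If $\alpha$ is degenerate, then $I_e(\alpha)\in\Q$.
\end{proposition}

\begin{proof}
Call the given point $\alpha^0$, and let $\alpha^0_p+\alpha^0_q=-M\le0$. Let $Y$ be the intersection of the domain of convergence with the complex hyperplane $\alpha_p+\alpha_q=-M$. It is convex, and $I_e$ is holomorphic on it.

We first compute $I_e$ on a non-empty open part of $Y$. Take
\[
-M-\tfrac12<\Re\alpha_p<-M,\qquad 0<\Re\alpha_q<\tfrac12,
\]
and let the other parameters have real part greater than $M+1$. For $e=-1$, let also $c$ have the largest real part. For $\alpha_p+\alpha_q\neq-M$, moving the indented path to the imaginary axis gives
\[
I_e(\alpha)=A_e\Big(\frac1{4\pi\ii}\int_{\ii\R}K_e(s)\,ds-\sum_{k=0}^M\rho_k\Big).
\]
Since $p,q$ are consecutive, $A_e$ contains the factor $1/\Gamma(\alpha_p+\alpha_q)$. Write $A_e=A_e'/\Gamma(\alpha_p+\alpha_q)$ and $G_p(s)=\Gamma(\alpha_q\pm s)G_{pq}(s)$. As $\alpha_p+\alpha_q\to-M$, the integral stays bounded and its contribution tends to zero. In the residues,
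\[
\frac{\Gamma(\alpha_p+\alpha_q+k)}{k!\,\Gamma(\alpha_p+\alpha_q)}\to(-1)^k\binom Mk,\qquad
\frac{\Gamma(\alpha_q-\alpha_p-k)}{\Gamma(1-2\alpha_p-k)}\to\frac{(-1)^{M+1}}{(2\alpha_p+k)_{M+1}}.
\]
Therefore
\begin{equation}\label{eq:finite}
I_e(\alpha)=A_e'\sum_{k=0}^M(-1)^{M-k}\binom Mk\frac{2\alpha_p+2k}{(2\alpha_p+k)_{M+1}}\,G_{pq}(\alpha_p+k).
\end{equation}
By analytic continuation, this is an identity of meromorphic functions on $Y$.

On $Y$ we have
\[
\Gamma\big(\beta\pm(\alpha_p+k)\big)=\Gamma(\beta+\alpha_p)\Gamma(\beta+\alpha_q)\,(\beta+\alpha_p)_k\,(\beta+\alpha_q)_{M-k}.
\]
So \eqref{eq:finite} is a rational function over $\Q$ times a single product of factors $\Gamma(\ell(\alpha))^{\pm1}$, where each linear form $\ell$ is non-constant on $Y$ and integral on $L$. Each $\Gamma(\ell(\alpha))$ is a rational function over $\Q$ times $\Gamma(1+\ell(\alpha-\alpha^0))$, and the latter equals $1$ at $\alpha^0$. Approaching $\alpha^0$ along a generic rational line in $Y$, we see that $I_e(\alpha^0)$ is the finite limit of a rational function over $\Q$ at a rational point. It is therefore rational.
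\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Part (2) is Proposition~\ref{prop:degenerate}. In part (1) we have $R=A_1R_1$, so the formula follows from Proposition~\ref{prop:lattice} and Lemma~\ref{lem:residue}.

It remains to find the degree. Write $l=2h+m$ with $m\in\{0,1\}$ and $h\ge1$. The coefficient of $\pi^{2h}$ in $[y^{l+1}]Q(\theta)$ is a positive multiple of $[x^{m+1}]Q(x)$. By Lemma~\ref{lem:residue},
\[
[x^{m+1}]Q(x)=[y^{m+1}]Q(\theta)=\Lambda_m(R)=\frac{A_1}{4\pi\ii}\int_{\Re s=1/2-a}K_1(s)\Big(\frac{\sin\pi(s+a)}\pi\Big)^{2h}ds.
\]
In the closed strip between this line and $\ii\R$, poles of $K_1$ can only come from $\Gamma(a\pm s)/\Gamma(\pm2s)$ with $a\le0$. They are simple and are cancelled by the sine. We may thus move the path to $s=\ii t$. There $K_1(\ii t)>0$ for $t\neq0$, and $\sin^2\pi(\ii t+a)$ is either $\cosh^2\pi t$ or $-\sinh^2\pi t$. The integrand has constant sign, so the integral is not zero.
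\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:dual}]
We have already proved \eqref{eq:eta}. By Proposition~\ref{prop:degenerate}, we may assume that $\alpha$ is not degenerate. Decompose $R_{-1}$ into partial fractions. By Proposition~\ref{prop:lattice} and Lemma~\ref{lem:residue}, $J(\alpha)$ is an element of $\cE_{l-2}$ plus a rational combination of the numbers
\[
\lambda_k=\Lambda_{l-2}\Big(\frac1{x-k}\Big),\qquad k\in\Z.
\]
For $k\ne0$, Lemma~\ref{lem:residue} gives
\[
\lambda_k+(-1)^l\lambda_{k+1}=[y^{l-1}]\frac1{\theta(y)-k}\in\cE_{l-2}.
\]
Modulo $\cE_{l-2}$, every $\lambda_k$ is therefore $\pm\lambda_0$ or $\pm\lambda_1$. Since $\kappa_{l-2}(1-x)=-\kappa_{l-2}(x)$, the substitution $x\mapsto1-x$ shows that $\lambda_0=\lambda_1$. Finally, $\eta_l=J(\frac12,\dots,\frac12,\frac32)$, and for these parameters
\[
A_{-1}=1,\qquad R_{-1}=\frac{2x-1}{x(1-x)}=-\frac1x-\frac1{x-1}.
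\]
Hence $\lambda_0=\lambda_1=-\eta_l/2$.
\end{proof}

\subsection{Forms with prescribed poles}

The functions in Theorem~\ref{theo:numerators}(2) are sums of monomials, but the integrals of these monomials may diverge. We deform the exponents and reduce to a finite basis, as one does for Feynman integrals in dimensional regularisation. The transcendence of $\pi$ will show that the reduction creates no poles.

For $p\in\Q[s]$ and $\Re\tau>0$, put
\[
\mu_p(\tau)=-\frac1{4\pi^2\ii\,\Gamma(2\tau)^n}\int_{\ii\R}p(s)\,\Gamma(\tau\pm s)^n\sin(2\pi s)\,ds.
\]
This is holomorphic in $\tau$, and it vanishes when $p$ is even. Let $V$ be the $\Q(\tau)$-span of the $\mu_p$, regarded as germs of functions as $\tau\to+\infty$. Put $d=\lfloor l/2\rfloor+1$ and $\mathbf 1=(1,\dots,1)$.

\begin{lemma}\label{lem:deform}
The space $V$ has the following properties.
\begin{enumerate}
\item If an element of $V$, continued meromorphically to $\Re\tau>0$, has a finite limit as $\tau\to\frac12^+$, then this limit lies in $\cE_l$.
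\item For every $m\in L$, the germ of $\tau\mapsto I(\tau\mathbf 1+m)$ belongs to $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Moving the path in $\mu_p(\tau+\frac12)$ to the right by $\frac12$ gives
\begin{equation}\label{eq:shift}
\mu_p(\tau+\tfrac12)=-(2\tau)^{-n}\mu_q(\tau),\qquad q(s)=p(s+\tfrac12)(s+\tau)^n,
\end{equation}
where $\mu$ is extended $\Q[\tau]$-linearly. Take $p=s^{2j}$, so that $\mu_q=0$. The odd part of $q$ has degree $2d+2j+1$. Its leading coefficient is $1$ if $n$ is odd and $j+n\tau$ if $n$ is even. By induction on the degree, $V$ is spanned by
\[
\nu_k=\mu_{s^{2k-1}},\qquad1\le k\le d.
\]
The leading coefficients do not vanish at $\tau=\frac12$, so the numbers $\nu_k(\frac12)$ likewise span all the $\mu_p(\frac12)$ over $\Q$. Now $\mu_p(\frac12)=\Lambda_l(p(x-\frac12))$, and by Lemma~\ref{lem:residue} these numbers make up $\cE_l$. As $\pi$ is transcendental, $\dim_\Q\cE_l=d$. Hence the $\nu_k(\frac12)$ are a basis of $\cE_l$.

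Suppose that $\sum_kr_k\nu_k$ is bounded as $\tau\to\frac12^+$, with $r_k\in\Q(\tau)$. If some $r_k$ had a pole at $\frac12$, the coefficients of the pole of highest order would give a non-trivial rational relation among the $\nu_k(\frac12)$. So all $r_k$ are regular there, which proves (1).

For (2), note that $\tau\mapsto\tau+\frac12$ maps $V$ into itself by \eqref{eq:shift}. This map is injective and semilinear with respect to an automorphism of $\Q(\tau)$. Since $V$ has finite dimension, it is bijective. After adding a large multiple of $\frac12\mathbf 1$, we may therefore assume that $m\in\Z_{\ge0}^n$. In this case Proposition~\ref{prop:barnes} gives
\begin{equation}\label{eq:mono}
I(\tau\mathbf 1+m)=\frac{\mu_q(\tau)}{\prod_j(2\tau)_{m_j+m_{j+1}}},\qquad q(s)=2s\prod_j(\tau+s)_{m_j}(\tau-s)_{m_j},
\end{equation}
which lies in $V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:numerators}(2)]
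Lift the $z_j$ to vectors in the plane, and let $[i,j]$ denote their determinants. By the first fundamental theorem of invariant theory for $\mathrm{SL}_2$, the function $F$ is a polynomial in the $[i,j]$ divided by a monomial in the $[j,j+1]$ and $[j,j+2]$. The Pl\"ucker relation
\[
[i,j+2]\,[j,j+1]=[i,j+1]\,[j,j+2]-[i,j]\,[j+1,j+2]
\]
expresses every determinant, inductively, as a Laurent polynomial in the $[j,j+1]$ and $[j,j+2]$. It preserves the degree in each vector. So $F$ is a combination of invariant Laurent monomials in these determinants. By the proof of Lemma~\ref{lem:monomial}, on the open cube $F$ is a finite sum $\sum_{m\in L}c_m\prod_jw_j^{m_j}$ with $c_m\in\Q$.

Suppose that $F\omega_l$ is integrable, and put $\varphi(\tau)=\int_{[0,1]^l}Fg_l^{2\tau-1}\omega_l$. Since $0<g_l<1$ on the open cube, $\varphi$ is holomorphic for $\Re\tau>\frac12$ and tends to $\int F\omega_l$ as $\tau\to\frac12^+$. For large $\tau$ each monomial is integrable, and \eqref{eq:dihedral} gives
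\[
\varphi(\tau)=\sum_mc_m\,I(\tau\mathbf 1+m).
\]
By Lemma~\ref{lem:deform}(2) and the identity theorem, $\varphi$ agrees with an element of $V$ on $\Re\tau>\frac12$. By Lemma~\ref{lem:deform}(1), $\int F\omega_l\in\cE_l$.

Conversely, take $\tau=\frac12$ and $m=(k,0,\dots,0)$ in \eqref{eq:mono}. As $k\ge0$ varies, the polynomials $q$ span all odd polynomials. Hence the integrals $\int w_0^k\,\omega_l$ already span $\cE_l$.
\end{proof}

We close by comparing our formulae with the known cases in low dimension. Take $\alpha=(1,\dots,1,3)$ in $J(\alpha)$, so that $A_{-1}=1$ and
\[
R_{-1}(x)=\frac{2(1-x)^{l+2}}{x(x+1)(2-x)(3-x)}.
\]
For $l=3$ the proof of Theorem~\ref{theo:dual} gives Beukers' value $10\zeta(3)-12$. For $l=5$ it gives $21\eta_5-101\zeta(2)-\frac{87}2$, in agreement with \cite[Section 2]{BZ22}.

Formula \eqref{eq:barnes} also shows that $I(\alpha)/A_1$ is symmetric in all $l+3$ parameters, and that $J(\alpha)/A_{-1}$ is symmetric in $\alpha_0,\dots,\alpha_{l+1}$. For $I$ with $l=2$ this gives a group of order $5!$, as in the work of Rhin and Viola on $\zeta(2)$ \cite{RV96}. For $J$ with $l=5$ it gives a group of order $7!$, as in the work of Brown and Zudilin on $\zeta(5)$ \cite{BZ22}. Such symmetries are thus available for both families in every dimension.

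\end{document}
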